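\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{remark*}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\boldsymbol H}
\def\V{\mathcal V}
\def\cS{\mathcal S}
\def\Y{\mathcal Y}
\def\so{\mathfrak{so}}
\def\slt{\mathfrak{sl}_2}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\title{The spectrum of the Schr\"odinger family\\ in an arbitrary unitary representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein and Subag attached to an $\slt$-triple the Schr\"odinger family $\kappa-i(\lambda E+F)$. They recovered the spectrum of the hydrogen atom from its action on the smooth vectors of one representation of $O(4,2)$. We determine the spectrum of this family for every unitary representation of every Lie group and every $\slt$-triple in its Lie algebra. The spectrum is always real. Its negative part is given by the eigenvalues of the elliptic generator, and the rest by the sign of the nilpotent generator.

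We apply this to null cones of every signature in even dimension, and to Lorentzian cones of every dimension $n\geq3$. For these cones we also determine the full solution spaces. In the Lorentzian case we show that off its spectrum the family is invertible on the Schwartz space.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
In the cone model of Bernstein and Subag \cite{BS1}, the states of the hydrogen atom are functions on the null cone of a four-dimensional Lorentzian space. The $L^2$ space of the cone is a unitary representation of $O(4,2)$, and its space of smooth vectors serves as a Schwartz space. The eigenvalue problem for $-\Delta-\kappa/r$ becomes a problem about the operators
\[
S(\lambda)=\kappa-i(\lambda E+F),\qquad\lambda\in\C,
\]
where $\kappa>0$ and $(E,H,F)$ is an $\slt$-triple in $\so(4,2)$. A number $\lambda$ is in the spectrum when the image of $S(\lambda)$ is annihilated by a nonzero continuous functional on the Schwartz space. The main theorem of \cite{BS1} says that the spectra on the upper and the lower half cone are
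\[
\left\{-\frac{\kappa^2}{(2j)^2}\;\middle|\;j\geq1\right\}\cup[0,\infty)
\qquad\text{and}\qquad(0,\infty).
\]
It is noted there that the result adapts to Lorentzian spaces of any even dimension $n\geq4$. The proof relies on three features of this example.
\begin{itemize}
\item The triple commutes with a compact group whose isotypic components are admissible representations of $SL_2(\R)$.
\item These components are multiples of discrete series, whose smooth vectors are known explicitly.
\item Admissibility allows one to exclude non-real $\lambda$ by a calculation in the principal series.
\end{itemize}
This reduction is no longer available when the signature of the cone changes. Nor is it enough to decompose the Hilbert space under $SL_2(\R)$, because a distribution vector for a large group need not be a distribution vector for a subgroup.

The purpose of this paper is to compute the spectrum with no assumption on the group, the triple or the unitary representation.

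The main observation concerns non-real $\lambda$. In that case $\lambda E+F$ is a complex vector field on the universal cover of $SL_2(\R)$. It has a first integral that folds the upper half plane along a geodesic. Comparing a solution on the two sides of the fold forces it to be quasi-periodic along the rotation subgroup, with a multiplier whose absolute value is not $1$. Matrix coefficients are bounded in that direction, so they must vanish.

This is a noncompact relative of Rossi's example \cite{Ro}, in which all CR functions on a three-sphere are even. The corresponding homogeneous hypersurfaces and their covers are described by Isaev \cite{Is}. The folding argument is the one familiar from the Mizohata operator; see \cite{Ni}. We give a direct proof of the statement that we need.

We end this overview with the other earlier work. The reduction of real $\lambda$ to three normal forms is taken from \cite{BS1}. The sequel \cite{BS2} treats the algebraic properties of the family and its hidden symmetry algebras, for Lorentzian spaces of any dimension. Meng \cite{Me1,Me2} computed the bound states of the Kepler problems attached to Euclidean Jordan algebras. The action of the hidden symmetry groups on Coulomb wave functions is classical \cite{BI}, and is studied through Harish-Chandra modules in \cite{HS}. The representations on cones that we use come from \cite{KO,KM1,KM2,HKM}, and Hikawa \cite{Hi} determined their smooth vectors in the Lorentzian case. Mellin transforms from Schwartz spaces to degenerate principal series, like the one in Section \ref{positive}, are a standard tool; see for example \cite{GHL}.

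\subsection{Structure of the paper and main results}
Throughout the paper $\kappa>0$. Negative $\kappa$ reduces to this case on replacing $(E,H,F)$ by $(-E,H,-F)$.

\subsubsection{Reality of the spectrum}
Section \ref{setup} fixes the setting. In Section \ref{reality} we show that the spectrum is real in every smooth Fr\'echet representation of $\widetilde{SL}_2(\R)$ in which the rotation subgroup has bounded orbits. For $SL_2(\R)$ this removes both admissibility and moderate growth from the corresponding proposition of \cite{BS1}.

\subsubsection{The spectrum}\label{intromain}
Our main result is proved in Section \ref{spectrum}.

\begin{theorem*}
Let $G$ be a Lie group and let $(E,H,F)$ be an $\slt$-triple in its real Lie algebra. Let $W$ be the space of $G$-smooth vectors of a unitary representation of $G$ on a separable Hilbert space $\HH$. Consider the self-adjoint operators $P=-iE$ and $J=i(F-E)$ on $\HH$.
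\begin{enumerate}
\item If $P=0$, then $\Spec_W\{S\}=\emptyset$.
\item If $P\neq0$ and $P\leq0$, then $\Spec_W\{S\}=(0,\infty)$.
\item In all other cases
\[
\Spec_W\{S\}=\left\{-\frac{\kappa^2}{m^2}\;\middle|\;m>0\text{ is an eigenvalue of }J\right\}\cup[0,\infty).
\]
\end{enumerate}
\end{theorem*}

In the model of \cite{BS1} the lower half cone falls under case 2. The upper half cone falls under case 3, with $m=2,4,6,\dots$.

\subsubsection{Cones of other signatures}
In Section \ref{cones} we consider a quadratic space of signature $(a,b)$ and dimension $n\geq3$, where $n$ is even or $\min(a,b)=1$, with a linear functional $w$ of norm $-1$. For $b\geq2$ the spectrum turns out not to depend on $a$ and $b$. It is exactly that of the three-dimensional hydrogen atom, but every level has infinite multiplicity.

\subsubsection{The solution spaces}
In \cite{BS1} the solutions are found one $SO(3)$-type at a time. In Section \ref{solutions} we determine the whole solution space, for all the cones above. At $\lambda=0$ it consists of all tempered distributions on a hyperplane section of the cone. At $\lambda>0$ it consists of all distribution vectors of a unitary degenerate principal series of $SO_0(a,b)$.

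\subsubsection{Concluding remarks}
The appendix contains two complements. For $b=1$, the operator $S(\lambda)$ is an automorphism of the Schwartz space whenever $\lambda$ is outside the spectrum; the definition alone gives only a dense image. For isotropic $w$ the family on the cone no longer comes from an $\slt$-triple, and its spectrum is all of $\C$. So reality of the spectrum is not a formal consequence of the symmetry of the operators.

\section{The Schr\"odinger family on smooth vectors}\label{setup}
In this section we fix notation and record two elementary facts.

\subsection{Solutions and spectrum}
Let $G$, $\HH$ and $W$ be as in Theorem \ref{intromain}, with
\[
[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H.
\]
The triple integrates to a homomorphism $\widetilde{SL}_2(\R)\to G$. Let $\mathfrak g$ be the complexified Lie algebra of $G$. We use the same letter for an element of $G$ or $\mathcal U(\mathfrak g)$ and for the operator it defines. The space $W$ is a Fr\'echet space with seminorms $\|Xv\|$, $X\in\mathcal U(\mathfrak g)$, and $W'$ is its continuous dual. Inner products are linear in the first variable. We put
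\[
k_\theta=e^{\theta(E-F)}=e^{i\theta J}.
\]

\begin{defn*}
The \emph{solution space} at $\lambda\in\C$ is
\[
\Sol(\lambda)=\{\ell\in W'\mid\ell\circ S(\lambda)=0\}.
\]
The \emph{spectrum} $\Spec_W\{S\}$ is the set of $\lambda$ with $\Sol(\lambda)\neq0$.
\end{defn*}

The solution spaces of \cite{BS1} consist of the complex conjugates $\bar\ell$, so the spectrum is the same as there. The definition also makes sense for any smooth Fr\'echet representation of $\widetilde{SL}_2(\R)$.

\subsection{Growth of one-parameter subgroups}\label{growth}
\begin{lemma*}
\begin{enumerate}
\item For $v\in W$, the set $\{k_\theta v\mid\theta\in\R\}$ is bounded in $W$.
\item Let $\chi\in C^\infty(\R)$ be integrable together with all its derivatives. Then $\chi(P)$ acts continuously on $W$. If $\ell\in W'$ and $\ell\circ P=\kappa\ell$, then $\ell\circ\chi(P)=\chi(\kappa)\ell$.
\end{enumerate}
\end{lemma*}

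\begin{proof}
We have $\|Xgv\|=\|(\Ad(g^{-1})X)v\|$, and $X$ lies in a finite-dimensional $\slt$-submodule of $\mathcal U(\mathfrak g)$. On this submodule $\Ad(k_\theta)$ is periodic in $\theta$, which gives 1. Also $\Ad(e^{xE})$ is polynomial in $x$. Write $\chi(t)=\int\hat\chi(x)e^{ixt}dx$, with $\hat\chi$ continuous and rapidly decreasing. Then $\chi(P)v=\int\hat\chi(x)e^{xE}v\,dx$ converges in $W$ and is continuous in $v$. Finally, $\ell\circ P=\kappa\ell$ implies $\ell\circ e^{xE}=e^{ix\kappa}\ell$.
\end{proof}

\subsection{Normal forms for real $\lambda$}\label{normal}
For $\nu>0$, the matrices $F-\nu^2E$, $F$ and $F+\nu^2E$ are conjugate under $SL_2(\R)$ to $\nu(F-E)$, $-E$ and $-\nu H$, respectively. Hence an element of $G$ identifies $\Sol(\lambda)$ with the space of $\ell\in W'$ satisfying
\begin{align}
\ell\circ J&=m\ell,& m&=\kappa/\sqrt{-\lambda},&&\text{if }\lambda<0,\label{ell}\\
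\ell\circ P&=\kappa\ell,&&&&\text{if }\lambda=0,\label{par}\\
\ell\circ H&=i\sigma\ell,&\sigma&=\kappa/\sqrt\lambda,&&\text{if }\lambda>0.\label{hyp}
\end{align}
We use these identifications from now on. Note also that $iF$ is conjugate to $P$ and that $J=P+iF$. So if $P\geq0$ or $P\leq0$, then $iF$ and $J$ have the same sign as $P$.

\section{Reality of the spectrum}\label{reality}
In this section we prove a periodicity statement for a first order equation and apply it to matrix coefficients.

Fix $\lambda\in\C\setminus\R$. Let $\nu$ be the square root of $-\lambda$ with positive real part, and put
\[
\zeta=i\nu,\qquad m=\kappa/\nu.
\]
Then $\zeta^2=\lambda$ and $m\notin\R$. The point $\zeta$ lies in the upper half plane $\mathbb H=\{z=x+iy\mid y>0\}$, off the imaginary axis. Consider the vector field
\[
D=(z^2-\lambda)\partial_z+(\bar z^2-\lambda)\partial_{\bar z}
=(x^2-y^2-\lambda)\partial_x+2xy\,\partial_y .
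\]
Since $\lambda\notin\R$, it vanishes nowhere.

\subsection{Automatic periodicity}\label{periodic}
\begin{lemma*}
Let $f(z,\theta)$ be a smooth function on $\mathbb H\times\C$ that is holomorphic in $\theta$ and satisfies $(D+y\partial_\theta)f=i\kappa f$. Then
\[
f(z,\theta+\pi)=e^{i\pi m}f(z,\theta).
\]
\end{lemma*}

\begin{proof}
We use the identities $D\log(z\pm\zeta)=z\mp\zeta$ and $D\log(\bar z\pm\zeta)=\bar z\mp\zeta$.

\textbf{Removing $\kappa$.} The functions $z+\zeta$ and $\bar z-\zeta$ have no zeros on $\mathbb H$. Choose logarithms of them and set
\[
f_0=\exp\Big(im\theta+\frac m2\log(\bar z-\zeta)-\frac m2\log(z+\zeta)\Big).
\]
Then $(D+y\partial_\theta)f_0=m\zeta f_0=i\kappa f_0$. So $u=f/f_0$ satisfies $(D+y\partial_\theta)u=0$, and we must show that $u$ has period $\pi$ in $\theta$.

\textbf{The fold.} Put $\tau(z)=(|z|^2-\lambda)/(2y)$. Then $D\tau=0$, and
\begin{equation}\label{tau}
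\tau-\nu=\frac{(z-\zeta)(\bar z+\zeta)}{2y},\qquad
\tau+\nu=\frac{(z+\zeta)(\bar z-\zeta)}{2y}.
\end{equation}
The imaginary axis divides $\mathbb H$ into two relatively closed quadrants. Let $Q_1$ be the one containing $\zeta$ and $Q_2$ the one containing $-\bar\zeta$.

The value $\operatorname{Im}\tau=-\operatorname{Im}\lambda/(2y)$ determines $y$. For fixed $y$, the function $\operatorname{Re}\tau$ equals $x^2/(2y)$ plus a constant. Hence $\tau$ maps both quadrants homeomorphically onto the same set $\Omega\cup\Gamma$. Here $\Gamma$ is the image of the imaginary axis, a smooth curve, and the interior of each quadrant is mapped diffeomorphically onto $\Omega$. In particular $\Omega$ is simply connected. By \eqref{tau}, $\nu\in\Omega$ and $-\nu\notin\Omega\cup\Gamma$.

\textbf{Two holomorphic functions.} Choose continuous branches
\[
c_1=\frac1{2i}\log\frac{\bar z+\zeta}{z+\zeta}\ \text{ on }Q_1,\qquad
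c_2=\frac1{2i}\log\frac{\bar z-\zeta}{z-\zeta}\ \text{ on }Q_2 .
\]
Each fraction has neither zeros nor poles on its quadrant, and $Dc_j=-y$. Define continuous functions $\phi_j$ on $(\Omega\cup\Gamma)\times\C$ by
\[
\phi_j(\tau(z),s)=u\big(z,s-c_j(z)\big),\qquad z\in Q_j .
\]
For fixed $s$ the right-hand side is killed by $D$. In the coordinate $\tau$ on the interior of $Q_j$, the field $D$ is a nowhere vanishing multiple of $\partial_{\bar\tau}$, because $D\tau=0$. Therefore $\phi_1$ and $\phi_2$ are holomorphic on $\Omega\times\C$. Comparing them on the imaginary axis and using \eqref{tau}, we obtain
\begin{equation}\label{glue}
\phi_2(\tau,s)=\phi_1\big(\tau,s+c(\tau)\big),\qquad
c(\tau)=\frac1{2i}\log\frac{\tau-\nu}{\tau+\nu},
\end{equation}
for $\tau\in\Gamma$ and a continuous branch of the logarithm along $\Gamma$.

\textbf{Monodromy.} Let $B$ be a small disc centered on $\Gamma$, and extend $c$ holomorphically to $B$. For fixed $s$, the difference of the two sides of \eqref{glue} is holomorphic on $B\cap\Omega$ and tends to zero at $B\cap\Gamma$. By Morera's theorem its extension by zero is holomorphic on $B$, so it vanishes. Thus \eqref{glue} holds on $(B\cap\Omega)\times\C$.

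Continue this identity along a loop in $\Omega\setminus\{\nu\}$ that winds once around $\nu$. The loop does not wind around $-\nu$, so $c$ increases by $\pi$, while $\phi_1$ and $\phi_2$ are single-valued. Hence $\phi_1$, and then $\phi_2$, has period $\pi$ in $s$ for $\tau\in B\cap\Omega$. By analyticity and continuity the same holds on all of $\Omega\cup\Gamma$. So $u$ has period $\pi$ on both quadrants.
\end{proof}

\subsection{Application to matrix coefficients}\label{real}
\begin{proposition*}
Let $W$ be a smooth Fr\'echet representation of $\widetilde{SL}_2(\R)$ in which every orbit $\{k_\theta v\}$ is bounded. Then $\Spec_W\{S\}\subset\R$.
\end{proposition*}

\begin{proof}
Let $\lambda\notin\R$, $\ell\in\Sol(\lambda)$ and $v\in W$. For $\epsilon>0$ put
\[
v_\epsilon(\theta)=\frac1{\sqrt{\pi\epsilon}}\int_\R e^{-(t-\theta)^2/\epsilon}\,k_tv\,dt,\qquad\theta\in\C .
\]
This is an entire $W$-valued function. For real $\theta$ it equals $k_\theta v_\epsilon(0)$, so $v_\epsilon'=(E-F)v_\epsilon$ everywhere. Moreover $v_\epsilon(0)\to v$ as $\epsilon\to0$.

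Set $g=e^{xE}e^{\frac12(\log y)H}$ and $f(z,\theta)=\ell(gv_\epsilon(\theta))$. Differentiation gives $\ell(Egv_\epsilon)=f_x$ and
\[
\ell(gEv_\epsilon)=yf_x,\qquad
\ell(gHv_\epsilon)=2yf_y,\qquad
\ell(gFv_\epsilon)=yf_x-f_\theta .
\]
Since $\Ad(g^{-1})F=yF-xH-x^2y^{-1}E$, it follows that
\[
\ell\big((\lambda E+F)gv_\epsilon\big)=-(D+y\partial_\theta)f .
\]
Thus $\ell\circ S(\lambda)=0$ implies $(D+y\partial_\theta)f=i\kappa f$.

Apply Lemma \ref{periodic} at $z=i$, $\theta=0$, and let $\epsilon\to0$. We get $\ell(k_\pi v)=e^{i\pi m}\ell(v)$ for every $v$. Hence $\ell(k_{N\pi}v)=e^{iN\pi m}\ell(v)$ for all $N\in\Z$. The left-hand side is bounded and $m\notin\R$, so $\ell(v)=0$.
\end{proof}

\section{Spectrum of the Schr\"odinger family}\label{spectrum}
In this section we treat real $\lambda$ and finish the proof of Theorem \ref{intromain}. We return to the unitary setting of Section \ref{setup}.

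\subsection{Restriction to the Borel subgroup}\label{borel}
We have $e^{sH}Pe^{-sH}=e^{2s}P$. So on the positive and on the negative spectral subspace of $P$, the groups $|P|^{it}$ and $e^{sH}$ satisfy the Weyl relations. The Stone--von Neumann theorem gives Hilbert spaces $M_\pm$ and an isomorphism
\[
(\ker P)^\perp\cong L^2\big(\R_{>0},\tfrac{dt}t;M_+\big)\oplus L^2\big(\R_{>0},\tfrac{dt}t;M_-\big).
\]
Writing $v_\pm$ for the two components of a vector $v\in W$, we have
\[
(Pv)_\pm(t)=\pm t\,v_\pm(t),\qquad(e^{sH}v)_\pm(t)=v_\pm(e^{2s}t).
\]
In particular $H$ acts by $2t\partial_t$. By the Sobolev inequality in the variable $\log t$, the functions $v_\pm$ are smooth and
\begin{equation}\label{sob}
\sup_t\|v_\pm(t)\|\leq\mathrm{const}\cdot(\|v\|+\|Hv\|).
\end{equation}

We also need the Casimir element $Z=H^2-2H+4EF$, and two published results. A symmetric central element of an enveloping algebra is essentially self-adjoint on the smooth vectors of any unitary representation of the connected group \cite{NS}. A dense, group-invariant subspace consisting of smooth vectors is dense in the Fr\'echet space of all smooth vectors \cite[Thm.~1.3]{Po}. Applying both to $\widetilde{SL}_2(\R)$, we see that $Z$ is essentially self-adjoint on $W$. Consequently
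\begin{equation}\label{dense}
(Z+c)W\text{ is dense in }\HH\text{ for every }c\in\C\setminus\R .
\end{equation}

\subsection{The real points of the spectrum}\label{realpoints}
Let $\HH_m\subset\HH$ be the eigenspace of $J$ with eigenvalue $m$, and put $W_m=W\cap\HH_m$.

\begin{proposition*}
\begin{enumerate}
\item For $\lambda<0$ and $m=\kappa/\sqrt{-\lambda}$, restriction gives $\Sol(\lambda)\cong W_m'$. The space $W_m$ is dense in $\HH_m$.
\item The space $M_+$ embeds conjugate-linearly in $\Sol(0)$. If $M_+=0$, then $\Sol(0)=0$.
\item For every $\lambda>0$, the space $M_+\oplus M_-$ embeds conjugate-linearly in $\Sol(\lambda)$.
\end{enumerate}
\end{proposition*}

This implies Theorem \ref{intromain}. Non-real points are excluded by Lemma \ref{growth} and Proposition \ref{real}. The condition $M_+=0$ means that $P\leq0$, and then $J$ has no positive eigenvalue by Section \ref{normal}. The condition $M_+=M_-=0$ means that $P=0$. In that case the whole triple acts by zero and $S(\lambda)=\kappa$.

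\begin{proof}
\textbf{The case of $\lambda<0$.} Let $\Pi_m$ be the orthogonal projection onto $\HH_m$. By the spectral theorem, the averages
\[
A^m_T=\frac1T\int_0^Te^{-im\theta}k_\theta\,d\theta
\]
converge strongly to $\Pi_m$ on $\HH$ as $T\to\infty$. The algebra $\mathcal U(\mathfrak g)$ is spanned by elements $X$ with $[J,X]=jX$ for some $j\in\Z$. For such $X$ and for $v\in W$,
\[
XA^m_Tv=A_T^{m+j}Xv\longrightarrow\Pi_{m+j}Xv .
\]
Hence $A_T^mv$ converges in $W$, and $\|X\Pi_mv\|\leq\|Xv\|$. So $\Pi_m$ is a continuous projection of $W$ onto $W_m$, and $W_m$ is dense in $\HH_m$.

If $\ell$ satisfies \eqref{ell}, then $\ell=\ell\circ A_T^m$ for all $T$, and so $\ell=\ell\circ\Pi_m$. Conversely, $\eta\circ\Pi_m$ satisfies \eqref{ell} for every $\eta\in W_m'$.

\textbf{The case of $\lambda=0$.} For $\xi\in M_+$, the functional $v\mapsto\langle v_+(\kappa),\xi\rangle$ is continuous by \eqref{sob} and satisfies \eqref{par}. Suppose it vanishes. Since $W$ is stable under $e^{sH}$, we get $\langle v_+(t),\xi\rangle=0$ for all $t$ and all $v\in W$. As $W$ is dense in $\HH$, this forces $\xi=0$.

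Now let $M_+=0$ and let $\ell$ satisfy \eqref{par}. Take $\chi\in C_c^\infty(\R_{>0})$ with $\chi(\kappa)=1$. Then $\chi(P)=0$, and Lemma \ref{growth} gives $\ell=\ell\circ\chi(P)=0$.

\textbf{The case of $\lambda>0$.} The Mellin transform of $v_\pm$ need not converge at $t=0$. We therefore apply $EF$ first, which commutes with $H$ and supplies a factor of $t$. For $\xi=(\xi_+,\xi_-)\in M_+\oplus M_-$ define
\[
\ell_\xi(v)=\sum_\pm\int_0^\infty\big\langle(4EFv)_\pm(t),\xi_\pm\big\rangle\,t^{-i\sigma/2}\,\frac{dt}t .
\]
The function $t/(1+t^2)$ has norm less than $1$ in $L^2(dt/t)$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\|(EFv)_\pm(t)\|\frac{dt}t=\int_0^\infty t\,\|(Fv)_\pm(t)\|\frac{dt}t\leq\|(1+P^2)Fv\| .
\]
So $\ell_\xi\in W'$. A change of variable gives $\ell_\xi\circ e^{sH}=e^{i\sigma s}\ell_\xi$, and hence \eqref{hyp}.

Suppose that $\ell_\xi=0$, and fix one of the two signs. For $u\in W$ and $\chi\in C_c^\infty(\R_{>0})$, the vector $v=\chi(\pm P)u$ lies in $W$ by Lemma \ref{growth}. Its only nonzero component is $v_\pm=\chi u_\pm$. Since $Z$ commutes with $e^{xE}$, we have $Zv=\chi(\pm P)Zu$. Write $4EF=Z-H^2+2H$ and integrate by parts, which replaces $H$ by $i\sigma$. This gives
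\[
0=\ell_\xi(v)=\int_0^\infty\chi(t)\,\big\langle\big((Z+\sigma^2+2i\sigma)u\big)_\pm(t),\xi_\pm\big\rangle\,t^{-i\sigma/2}\,\frac{dt}t .
\]
As $\chi$ is arbitrary, the inner product under the integral vanishes for all $t$ and $u$. Since $\sigma\neq0$, the number $\sigma^2+2i\sigma$ is not real. By \eqref{dense} we conclude that $\xi_\pm=0$.
\end{proof}

\subsection{Kepler problems of Jordan algebras}
Let $G$ be the simply connected conformal group of a simple Euclidean Jordan algebra, and take the triple attached to the unit element. Then $E-F$ spans the center of a maximal compactly embedded subalgebra, and $\operatorname{ad}J$ has eigenvalues $0,\pm2$. On a nontrivial irreducible unitary lowest weight representation, $J$ therefore has eigenvalues $m_0+2j$, $j\in\Z_{\geq0}$, for some $m_0>0$. Case 3 of Theorem \ref{intromain} applies.

\begin{corollary*}
In every such representation, scalar or vector-valued,
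\[
\Spec_W\{S\}=\left\{-\frac{\kappa^2}{(m_0+2j)^2}\;\middle|\;j\geq0\right\}\cup[0,\infty).
\]
\end{corollary*}

For scalar representations the negative part is, up to normalization, the bound state spectrum found by Meng \cite{Me2}.

\section{Cones of other signatures}\label{cones}
In this section we recall the representation attached to an indefinite quadratic space and compute the spectrum in it.

\subsection{The representation}\label{rep}
Let $(\V,q)$ be a real quadratic space with $a\geq1$ positive and $b\geq1$ negative squares. Assume that $n=a+b\geq3$, and that $n$ is even or $\min(a,b)=1$. Write $q=\sum\epsilon_jx_j^2$ with $\epsilon_j=\pm1$, and put $|x|^2=\sum x_j^2$. Let $C_0=\{q=0\}\setminus\{0\}$, let $|\omega|$ be its invariant measure, and let $\HH=L^2(C_0,|\omega|)$. The operators
\[
h=2\sum_jx_j\partial_j+n-2,\qquad
\Psi(x_j)=x_j\sum_k\epsilon_k\partial_k^2-\epsilon_jh\,\partial_j
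\]
restrict to the cone. We extend $\Psi$ linearly to $\V^*$.

Let $G$ be the simply connected group with Lie algebra $\so(\V\oplus\R^{1,1})$, and let $v_1,v_2$ be an isotropic basis of $\R^{1,1}$. For $u\in\V^*$ let $v_u\in\V$ be the dual vector. Denote by $\Y^j(\R^d)$ the spherical harmonics of degree $j$. We take the following from \cite{KO,KM2} for even $n$, and from \cite{KM1,HKM,Hi} for $\min(a,b)=1$.

\begin{fact*}
There is a unitary representation of $G$ on $\HH$, with space of smooth vectors $\cS(\HH)$, that has the following properties.
\begin{enumerate}
\item There are continuous inclusions $C_c^\infty(C_0)\subset\cS(\HH)\subset C^\infty(C_0)$.
\item The subalgebra $\so(q)$ acts by the natural vector fields. Suitable real multiples of $v_u\wedge v_1$, $v_1\wedge v_2$ and $v_u\wedge v_2$ act by $iu$, $h$ and $i\Psi(u)$. The first two generate multiplication by $e^{iu}$ and the unitary dilations.
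\item If $a,b\geq2$, then $C_0$ is connected. Under $\so(a+1)\oplus\so(b+1)$, the space $\HH$ is the Hilbert sum of the $\Y^j(\R^{a+1})\otimes\Y^k(\R^{b+1})$ with $2j+a=2k+b$.
\item If $\min(a,b)=1$, then $C_0$ has two components, and the $L^2$ space of each is $G$-stable. Under $\so(n)\oplus\so(2)$ it is the Hilbert sum of the $\Y^j(\R^n)$, $j\geq0$. The standard generator of $\so(2)$ acts on $\Y^j(\R^n)$ by $\pm i(j+\frac{n-2}2)$, with a sign that depends only on the component.
\end{enumerate}
\end{fact*}

The operators $\Ad(e^{iu})$ are polynomial in $u\in\V^*$. As in Lemma \ref{growth}, for $\chi\in C_c^\infty(\V)$ and $v\in\cS(\HH)$ it follows that
\begin{equation}\label{cut}
\chi v=\int_{\V^*}\hat\chi(u)\,e^{iu}v\,du,\quad\text{with convergence in }\cS(\HH).
\end{equation}

\subsection{The spectrum on a cone}\label{conespec}
Fix $w\in\V^*$ with $q^*(w)=-1$, where $q^*$ is the dual form. Then $(E,H,F)=(iw,h,i\Psi(w))$ is an $\slt$-triple, and
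\[
S(\lambda)=\Psi(w)+\kappa+\lambda w .
\]
Fix also a connected component $C_*$ of $C_0$, and let $W$ consist of the functions in $\cS(\HH)$ that are supported on $C_*$.

\begin{theorem*}
With this notation,
\[
\Spec_W\{S\}=\begin{cases}
\{-\kappa^2/(n-2+2j)^2\mid j\geq0\}\cup[0,\infty),&b=1,\ w>0\text{ on }C_*,\\
(0,\infty),&b=1,\ w<0\text{ on }C_*,\\
\{-\kappa^2/(2j)^2\mid j\geq1\}\cup[0,\infty),&b\geq2.
\end{cases}
\]
The solution space at the negative point with index $j$ is isomorphic to $\Y^j(\R^n)$ in the first case. In the third case it is the infinite-dimensional space $W_{2j}'$.
\end{theorem*}

\begin{proof}
The operator $P$ is multiplication by $w$. This function has constant sign on $C_*$ if $b=1$, and takes both signs if $b\geq2$. By Theorem \ref{intromain} and Proposition \ref{realpoints}, it remains to find the eigenspaces of $J$.

The triple spans $\so(U)$, where $U=\R v_w\oplus\R^{1,1}$ has signature $(1,2)$. On $U$ the element $E-F$ has eigenvalues $0,\pm2i$. It is therefore twice the generator of the rotations of a negative definite plane. After conjugation in $G$ it lies in the summand $\so(b+1)$.

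If $b=1$, then $J$ acts on $\Y^j(\R^n)$ by $\pm(n-2+2j)$, and the sign is that of $P$ by Section \ref{normal}. If $b\geq2$, then under $\so(b+1)$ the space $L^2(C_*)$ is a sum of copies of spaces $\Y^k(\R^{b+1})$, and every large $k$ occurs. Since $b+1\geq3$, the eigenvalues of $J$ on $\Y^k(\R^{b+1})$ are all the even integers in $[-2k,2k]$. So the eigenvalues of $J$ are the even integers, each with infinite multiplicity.
\end{proof}

\begin{remark*}
1. The case $(a,b)=(3,1)$ is the main theorem of \cite{BS1}.

2. Functionals of norm $+1$ are also covered, since the family of $(q,w)$ at $\lambda$ equals the family of $(-q,-w)$ at $-\lambda$.

3. The map $x\mapsto-x$ carries $S(\lambda)$ to $-(\Psi(w)-\kappa+\lambda w)$. For $b=1$, the solutions on the lower half cone, whose meaning is asked about in \cite{BS1}, are thus the solutions of the repulsive Coulomb problem $-\Delta+\kappa/r$.
\end{remark*}

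\section{The solution spaces}\label{solutions}
In this section we determine $\Sol(\lambda)$ for $\lambda\geq0$, in the setting of Section \ref{conespec}. We do not need an explicit description of $W$ near the vertex.

\subsection{Zero energy}\label{zero}
Let $Y=\{x\in C_*\mid w(x)=\kappa\}$, and let $q_0$ be the restriction of $q$ to $\ker w$. Unless it is empty, $Y$ is identified with a component of the quadric $\{q_0=\kappa^2\}$. The Schwartz space $\cS(Y)$ consists of the smooth functions $g$ with $\varphi\,Xg\in L^2(Y)$ for all polynomials $\varphi$ and all $X\in\mathcal U(\so(q_0))$. These $L^2$ norms, taken for the invariant measure, define its topology.

\begin{theorem*}
Restriction to $Y$ maps $W$ continuously onto $\cS(Y)$. Its transpose is an isomorphism $\cS(Y)'\cong\Sol(0)$.
\end{theorem*}

\begin{proof}
If $Y$ is empty, then $P\leq0$ and both sides vanish. Otherwise write the points of $C_*\cap\{w>0\}$ as $ty$, with $t>0$ and $y\in Y$. The measure is a constant multiple of $t^{n-3}dt\,dy$.

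Let $\mathcal T$ be the space of smooth $\cS(Y)$-valued functions of $t$ supported in $[\frac12,2]$. By the Sobolev inequality in $t$, it is defined by the seminorms $\|\varphi\,\partial_t^kXv\|$, with $\varphi$ and $X$ as above. We claim that $\mathcal T$ coincides, topologically, with the space of $v\in W$ supported in $\frac12\leq t\leq2$.

Such a $v$ lies in $\mathcal T$, with continuous dependence, because $h$, $\so(q_0)$ and the polynomials act on $W$. Conversely, the complex quadric $\{q_0=\kappa^2\}$ is a smooth affine variety, homogeneous under the complexification of $SO(q_0)$. Its algebraic differential operators are therefore generated by polynomials and $\so(q_0)$. Hence each element of $\mathcal U(\mathfrak g)$ acts on $\{w>0\}$ as a finite sum of operators $t^j\varphi(y)\partial_t^kX$ with $j\in\Z$. So the compactly supported elements of $\mathcal T$ embed continuously in $W$ for the topology of $\mathcal T$. They are dense in $\mathcal T$, as one sees using cutoffs $\eta(y/R)$ with $R\to\infty$. The claim follows by completeness of $W$.

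Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)=1$. By Lemma \ref{growth} and the claim, $v\mapsto\chi(t)v$ maps $W$ continuously to $\mathcal T$. So restriction to $Y$ is a continuous map to $\cS(Y)$, and it has the continuous right inverse $g\mapsto\chi\otimes g$. Its transpose is thus injective, and takes values in the solutions of \eqref{par}.

Let $\ell$ satisfy \eqref{par}, and let $v\in W$. By Taylor's formula,
\[
\chi v-\chi\otimes v|_Y=(t-1)v'\quad\text{with }v'\in\mathcal T .
\]
Since $P=\kappa t$, the functional $\ell$ kills the right-hand side. Lemma \ref{growth} now gives $\ell(v)=\ell(\chi v)=\ell(\chi\otimes v|_Y)$. So $\ell$ comes from $\cS(Y)'$.
\end{proof}

\subsection{Functionals supported at the vertex}\label{vertex}
Put $p(t)=(t-2)(t-n+2)$. Since $x_jh=(h-2)x_j$ and $q$ vanishes on the cone, we have there
\begin{equation}\label{identity}
\sum_j\epsilon_jx_j\Psi(x_j)=-(h-2)\sum_jx_j\partial_j=-\tfrac12\,p(h).
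\end{equation}

\begin{lemma*}
Let $\ell\in W'$ vanish on $C_c^\infty(C_*)$, and suppose that $\ell\circ h=\mu\ell$ with $\mu\notin\R$. Then $\ell=0$.
\end{lemma*}

\begin{proof}
For $v\in W$ consider the smooth function $g_v(u)=\ell(e^{iu}v)$ on $\V^*$. The functional $\ell$ is bounded by finitely many seminorms, so $|g_v(u)|\leq c_v(1+|u|)^N$ with $N$ independent of $v$.

If $\chi\in C_c^\infty(\V\setminus\{0\})$, then $\chi v\in C_c^\infty(C_*)$, and \eqref{cut} gives $\int\hat\chi\,g_v=0$. Thus the Fourier transform of $g_v$ is supported at the origin, and $g_v$ is a polynomial of degree at most $N$. Differentiating at $u=0$, we see that $\ell\circ\varphi=0$ for every homogeneous polynomial $\varphi$ of degree greater than $N$.

Suppose that $\ell\neq0$. Choose a homogeneous polynomial $\varphi$ of maximal degree $d$ such that $\ell_1=\ell\circ\varphi\neq0$. Then $\ell_1\circ x_j=0$ for all $j$, so $\ell_1\circ p(h)=0$ by \eqref{identity}. On the other hand $\ell_1\circ h=(\mu-2d)\ell_1$. Hence $p(\mu-2d)=0$, which is impossible because the roots of $p$ are real.
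\end{proof}

\subsection{Positive energy}\label{positive}
Let $\lambda>0$ and $\sigma=\kappa/\sqrt\lambda$. Denote by $I(\sigma)$ the space of smooth functions on $C_*$ that are positively homogeneous of degree $(2-n+i\sigma)/2$. It is the space of smooth vectors of a unitary degenerate principal series of $SO_0(q)$. Restriction identifies it with $C^\infty(\Sigma)$, where $\Sigma=C_*\cap\{|x|=1\}$. Consider the Mellin transform
\[
\mathcal M_0v(x)=\int_0^\infty v(rx)\,r^{(n-2-i\sigma)/2}\,\frac{dr}r .
\]
It maps $C_c^\infty(C_*)$ onto $I(\sigma)$, and multiplication by a suitable radial cutoff is a continuous right inverse.

\begin{theorem*}
The Mellin transform extends to a continuous $SO_0(q)$-equivariant map $\mathcal M:W\to I(\sigma)$ whose transpose is an isomorphism $I(\sigma)'\cong\Sol(\lambda)$.
\end{theorem*}

\begin{proof}
For $y\in\Sigma$ put $\tilde v(r,y)=r^{(n-2)/2}v(ry)$. This identifies $L^2(C_*)$ with $L^2(\R_{>0}\times\Sigma,\frac{dr}rdy)$, and $h$ with $2r\partial_r$. For $v\in W$ and $X\in\mathcal U(\so(a)\oplus\so(b))$, the Cauchy--Schwarz inequality gives
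\[
\int_0^\infty r\,\|X\tilde v(r,\cdot)\|_{L^2(\Sigma)}\frac{dr}r\leq\|(1+|x|^2)Xv\| .
\]
The group $SO(a)\times SO(b)$ is transitive on $\Sigma$, and $x_j(ry)=r\,x_j(y)$. So the integral $\mathcal M_0(x_jv)$ converges in $C^\infty(\Sigma)$ and depends continuously on $v\in W$. By \eqref{identity} we may define a continuous map
\[
\mathcal Mv=p(i\sigma)^{-1}\mathcal M_0\big(p(h)v\big).
\]
It commutes with $SO_0(q)$ and satisfies $\mathcal M\circ e^{sh}=e^{i\sigma s}\mathcal M$. Integration by parts shows that it agrees with $\mathcal M_0$ on $C_c^\infty(C_*)$. Hence its transpose is an injection of $I(\sigma)'$ into the solutions of \eqref{hyp}.

Now let $\ell$ satisfy \eqref{hyp}. If $v\in C_c^\infty(C_*)$ and $\mathcal M_0v=0$, then $v=(h-i\sigma)g$ for the compactly supported function $g$ given by
\[
\tilde g(r,y)=\tfrac12\,r^{i\sigma/2}\int_0^r\tilde v(\rho,y)\,\rho^{-i\sigma/2}\,\frac{d\rho}\rho .
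\]
So $\ell(v)=0$. It follows that on $C_c^\infty(C_*)$ we have $\ell=\eta\circ\mathcal M_0$ for some $\eta\in I(\sigma)'$. Lemma \ref{vertex}, applied to $\ell-\eta\circ\mathcal M$, gives $\ell=\eta\circ\mathcal M$.
\end{proof}

\section{Appendix}
\subsection{Invertibility off the spectrum}
\begin{proposition*}
In the setting of Section \ref{conespec}, let $b=1$ and $\lambda\notin\Spec_W\{S\}$. Then $S(\lambda)$ is a topological automorphism of $W$.
\end{proposition*}

\begin{proof}
Let $\pm$ be the sign of $w$ on $C_*$, and put $\Lambda=\pm J$. Its eigenvalues $n-2+2j$ are positive and have finite multiplicity. Let $\HH^s$ be the completion of $W$ in the norm $\|\Lambda^sv\|$. By \cite[Thm.~5.5]{Hi}, the smooth vectors of $G$ and of the group $k_\theta$ coincide, that is, $W=\bigcap_s\HH^s$.

Suppose first that $\lambda=-\nu^2$ with $\operatorname{Re}\nu>0$. The operators $A=\pm P$ and $B=\pm iF$ are nonnegative and have sum $\Lambda$. So they are bounded from $\HH^{1/2}$ to $\HH^{-1/2}$. We have $S(\lambda)=\kappa\mp\nu T$ with $T=\nu A+\nu^{-1}B$, and
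\[
\operatorname{Re}\langle Tv,v\rangle\geq\min(\operatorname{Re}\nu,\operatorname{Re}\nu^{-1})\,\langle\Lambda v,v\rangle .
\]
By the Lax--Milgram lemma, $T:\HH^{1/2}\to\HH^{-1/2}$ is an isomorphism.

Write $T=T_{-2}+T_0+T_2$ with $[\Lambda,T_j]=jT_j$. Each $T_j$ is a Fourier coefficient of $e^{i\theta\Lambda}Te^{-i\theta\Lambda}$, so it is bounded between the same spaces. For real $s$,
\[
\Lambda^sT\Lambda^{-s}-T=\sum_jT_j\,c_j(\Lambda),
\]
where $c_j(\mu)=(1+j/\mu)^s-1$ if $\mu+j$ is an eigenvalue of $\Lambda$, and $c_j(\mu)=0$ otherwise. Since $c_j(\mu)\to0$ as $\mu\to\infty$, this difference is compact. So is the inclusion $\HH^{1/2}\to\HH^{-1/2}$.

Hence $S(\lambda):\HH^{s+1/2}\to\HH^{s-1/2}$ is Fredholm of index zero for every $s$. By the Hahn--Banach theorem $S(\lambda)W$ is dense in $W$, so all these maps have dense image and are bijective. Thus $S(\lambda)$ is bijective on $W$, and the open mapping theorem applies.

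The only remaining case is $\lambda=0$ with $P\leq0$, where $S(0)$ is conjugate to $\kappa-P$. Choose a smooth $\chi$ that equals $(\kappa-t)^{-2}$ for $t\leq0$ and vanishes for $t\geq1$. By Lemma \ref{growth}, $(\kappa-P)\chi(P)$ is a continuous inverse of $\kappa-P$ on $W$.
\end{proof}

\subsection{Isotropic functionals}
\begin{proposition*}
Let $(\V,q)$ be as in Section \ref{rep}, and let $w\neq0$ satisfy $q^*(w)=0$. Then the spectrum of $\Psi(w)+\kappa+\lambda w$ in $\cS(\HH)$ is $\C$.
\end{proposition*}

\begin{proof}
Since $n\geq3$, there is a non-isotropic $v_0\in\V$ orthogonal to $v_w$. A Weyl element of $SO_0(\R v_0\oplus\R^{1,1})$ fixes $v_w$ and interchanges the lines $\R v_1$ and $\R v_2$. A lift of it to $G$ conjugates the family to $\kappa+cw+\lambda c'\Psi(w)$, with $c,c'\in\R^\times$. Put $t_0=-\kappa/c$. It suffices to find a nonzero continuous functional that kills the images of $w-t_0$ and of $\Psi(w)$.

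We have $(1+|x|^2)^{-n}\in\HH$, so $\cS(\HH)$ embeds continuously in $L^1(C_0)$. The function $w$ is a submersion wherever $w\neq0$. Let $\mu_v\in L^1(\R^\times)$ be the density of the push-forward of $v|\omega|$ under $w$. The action of the dilations gives $\mu_{hv}=(2t\partial_t+4-n)\mu_v$. Hence $\mu_v$ is locally absolutely continuous, and $\ell(v)=\mu_v(t_0)$ is a continuous functional. It is nonzero because $w$ takes the value $t_0$ on $C_0$, and it kills the image of $w-t_0$.

Let $\chi\in C_c^\infty(\R^\times)$. The function $g=\chi(w)v$ lies in $\cS(\HH)$, by the argument of Lemma \ref{growth}, and vanishes near the vertex. Take $\eta\in C_c^\infty(\V)$ with $\eta(0)=1$. By \eqref{cut}, $g$ is the limit in $\cS(\HH)$ of the compactly supported functions $\eta(x/R)g$ as $R\to\infty$. The operator $\Psi(w)$ is symmetric and kills the constants, so $\int\Psi(w)g\,|\omega|=0$.

Finally, $[\Psi(w),w]=-q^*(w)h=0$, so $\Psi(w)g=\chi(w)\Psi(w)v$. Thus $\int\chi\,\mu_{\Psi(w)v}\,dt=0$ for all $\chi$, and $\ell\circ\Psi(w)=0$.
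\end{proof}

\begin{thebibliography}{HKM}
\bibitem[BI]{BI} M. Bander and C. Itzykson, \emph{Group theory and the hydrogen atom I, II}, Rev. Mod. Phys. 38 (1966).
\bibitem[BS1]{BS1} J. Bernstein and E. Subag, \emph{A new model for the quantum mechanics of the hydrogen atom}, arXiv:2603.14969.
\bibitem[BS2]{BS2} J. Bernstein and E. Subag, \emph{The Cartan--Schr\"odinger family of Lie algebras}, arXiv:2612.00281.
\bibitem[GHL]{GHL} J. R. Getz, C.-H. Hsu and S. Leslie, \emph{Harmonic analysis on certain spherical varieties}, arXiv:2103.10261.
\bibitem[HS]{HS} N. Higson and E. Subag, \emph{Families of symmetries and the hydrogen atom}, arXiv:1908.01905.
\bibitem[Hi]{Hi} T. Hikawa, \emph{The Schwartz space for the $(k,a)$-generalized Fourier transform and the minimal representation of the conformal group}, arXiv:2603.26453.
\bibitem[HKM]{HKM} J. Hilgert, T. Kobayashi and J. M\"ollers, \emph{Minimal representations via Bessel operators}, J. Math. Soc. Japan 66 (2014).
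\bibitem[Is]{Is} A. V. Isaev, \emph{Analogues of Rossi's map and E. Cartan's classification of homogeneous strongly pseudoconvex 3-dimensional hypersurfaces}, arXiv:math/0504353.
\bibitem[KM1]{KM1} T. Kobayashi and G. Mano, \emph{The inversion formula and holomorphic extension of the minimal representation of the conformal group}, in: Harmonic Analysis, Group Representations, Automorphic Forms and Invariant Theory, World Scientific, 2007.
\bibitem[KM2]{KM2} T. Kobayashi and G. Mano, \emph{The Schr\"odinger model for the minimal representation of the indefinite orthogonal group $O(p,q)$}, Mem. Amer. Math. Soc. 213 (2011), no. 1000.
\bibitem[K\O]{KO} T. Kobayashi and B. \O rsted, \emph{Analysis on the minimal representation of $O(p,q)$, I and III}, Adv. Math. 180 (2003).
\bibitem[Me1]{Me1} G. Meng, \emph{Euclidean Jordan algebras, hidden actions, and $J$-Kepler problems}, arXiv:0911.2977.
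\bibitem[Me2]{Me2} G. Meng, \emph{Generalized Kepler problems I: without magnetic charges}, arXiv:1104.2585.
\bibitem[NS]{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. 81 (1959).
\bibitem[Ni]{Ni} L. Nirenberg, \emph{Lectures on linear partial differential equations}, CBMS Regional Conference Series 17, Amer. Math. Soc., 1973.
\bibitem[Po]{Po} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. 9 (1972).
\bibitem[Ro]{Ro} H. Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, in: Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.
\end{thebibliography}

\end{document}
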